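\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{DNA-Based Storage with Dependent Noise:\\ Capacity When Molecules Interact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shomorony and Heckel found the capacity of a DNA storage channel in which short molecules are sampled, shuffled, and corrupted by independent bit flips of low probability. We remove the assumption that different molecules are corrupted independently. First, we let the $M$ molecules interact through an arbitrary channel in random batches of size up to nearly $\sqrt M$. For molecules of length $L$, we determine the storable information to within $O(\log L)$ bits per molecule, with a strong converse. The error term has the optimal order, and the formula fails for batches much larger than $\sqrt M$. Second, we let the bit flips at each position form an arbitrary stationary process across the reads. We characterize the capacity and determine exactly when the loss of order still costs one index per molecule. In all other cases a higher rate is achieved by filling part of the pool with identical molecules that carry no data.
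\end{abstract}

\section{Introduction}

A DNA archive keeps a file in many short molecules that are mixed in one pool. Reading the pool returns noisy copies of some of the molecules, with no indication of where each copy came from. Shomorony and Heckel~\cite{SH21} modeled this by the \emph{noisy shuffling-sampling channel}. Its input consists of $M$ binary strings of length $L=\beta\log M$. Each string is lost with probability $q$, the others are put in random order, and each bit is flipped with probability $p$. Their main theorem states that
\begin{equation}\label{eq:SH}
C=(1-q)\bigl(1-H(p)-1/\beta\bigr)
\end{equation}
when $p<1/4$ and $1-H(2p)>2/\beta$. Thus the loss of order costs $\log M$ bits per read, the length of an index. For $q=0$, Liu and Raviv~\cite{LR26} recently proved that the positive part of \eqref{eq:SH} is the capacity for all $p$ and $\beta$.

Both results assume that different molecules are corrupted independently. This assumption can fail. Neighboring spots on a sequencing flow cell leak signal into each other~\cite{Wang17}, a fault in one sequencing cycle can affect many reads, and molecules that share a droplet can react. The encoder cannot plan for these effects in the usual way, because it does not know which molecules will meet. Our goal is to find the capacity under such dependence.

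\subsection{Contributions}

\paragraph{Capacity in the case of interacting molecules:}
Let the shuffled pool be cut into batches of $k$ molecules, and let each batch pass through an arbitrary channel. In the simplest case a batch $U=(U_1,\dots,U_k)$ produces one observation $Y$. We show that the number of bits that can be stored per molecule is
\begin{equation}\label{eq:intro}
\frac1k\,\sup_P\ \E\max_{T\subseteq[k]}\Bigl[i(U_T;Y)-|T|\log\frac Mk\Bigr]+O(\log L).
\end{equation}
Here the $U_j$ are i.i.d.\ with law $P$ and enter the channel in random order, and $i$ is the information density. The result holds for every fixed error probability in $(0,1)$ and for all $k$ up to $\sqrt M/O(L^3)$.

Theorem~\ref{thm:main} is more general. A batch may produce a random number of correlated reads, which are then mixed with all other reads. No memorylessness or information stability is assumed, so insertions, deletions, breakage, and sequence-dependent sampling are allowed. The theorem also applies to crosstalk between neighboring reads with no batch structure (Corollary~\ref{cor:cross}). Neither the order $\log L$ nor the exponent in $\sqrt M$ can be improved (Proposition~\ref{prop:sharp}).

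\paragraph{Capacity in the case of correlated substitutions:}
Next we return to the channel of~\cite{SH21}, and let the errors at each position form an arbitrary stationary process across the reads, with entropy rate $\bar h$. The natural extension of \eqref{eq:SH} is $(1-q)(1-\bar h-1/\beta)^+$. Theorem~\ref{thm:corr} shows that this is the capacity if and only if $1-1/\beta$ lies outside an explicit interval $(h_-,h_+)$. For independent errors the interval is empty, and we recover \eqref{eq:SH} for all parameters. Inside the interval the capacity is strictly larger, and we express it as a limit of quantities like \eqref{eq:intro}. For a channel on which pairs of reads share their noise we also obtain a closed form: for $\beta\ge2$ the capacity is $\frac12(1-1/\beta)^2$, rather than $\frac12-1/\beta$.

\subsection{Related literature}

The closest results are \cite{SH21} and \cite{LR26}. Lenz, Siegel, Wachter-Zeh, and Yaakobi~\cite{Lenz23} and Weinberger and Merhav~\cite{WM22} studied several reads per molecule under memoryless noise. Their bounds match when the noise is low or the molecules are long. Goyal, Pearson, Ribeiro, and Kas Hanna~\cite{Goyal26} added synthesis errors, which correlate the reads of one molecule, and found the capacity for binary symmetric noise in a low-noise regime. The difficulty of proving a converse for general noise is discussed in \cite[Section~4.2.2]{SH22}. In all of these models, different stored molecules suffer independent noise. We know of no earlier capacity theorem for the shuffling-sampling channel without that assumption.

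Several of our tools are borrowed. Revealing a few coordinates so that the others become nearly independent is the wringing or pinning method~\cite{Ahl82,Mon08}. We use it in a form close to the entropy proof of the finite de Finetti theorem~\cite{GK21}. We pass between information densities and codes as in \cite{Sha57,VH94}, and our reference distributions are Poisson cluster processes~\cite{DV03}. A maximum over the set of decoded users, similar to that in \eqref{eq:intro}, occurs for random codes in interference networks~\cite{BEK15}. The number $h_-$ is the erasure entropy of Verd\'u and Weissman~\cite{VW08}, and computing an entropy rate along a random order goes back to Kieffer~\cite{Kie75}.

\section{Problem setting and channel models}\label{sec:model}

Logarithms are binary, $[k]=\{1,\dots,k\}$, $t^+=\max\{t,0\}$, and $\log^+t=(\log t)^+$. The letter $c$ denotes absolute constants whose value may change from line to line.

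Let $\X$ be a finite set of possible molecules, and let $\ell=\max\{2,\log|\X|\}$. A codeword is a list $x\in\X^M$. Fix a batch size $k$ and put $n=\lfloor M/k\rfloor$. The channel acts as follows.
\begin{enumerate}
\item The molecules are permuted uniformly at random. The first $nk$ are cut into batches $U^{(1)},\dots,U^{(n)}\in\X^k$, and the rest are discarded.
\item The batches pass independently through a \emph{batch channel}. It maps $u\in\X^k$ to a random list $\bY=(Y_1,\dots,Y_N)$ of $N\ge0$ reads from a countable set $\Y$. Its law is arbitrary, subject to
\[
\sigma:=1+\max_u\E[N^2\mid u]<\infty .
\]
\item The lists $\bY^{(1)},\dots,\bY^{(n)}$, of lengths $N_1,\dots,N_n$, are pooled and shuffled uniformly. The resulting list $V$ is the output.
\end{enumerate}
Randomly permuting the inputs or the reads of a batch does not change the law of $V$. We therefore always assume that $\bY$ is in uniformly random order. We may also assume that the batch channel is \emph{symmetric}, meaning that the law of $\bY$ does not depend on the order of the entries of $u$. The model of~\cite{SH21} has $k=1$.

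Let $A(\epsilon)$ be the largest size of a code with average error probability at most $\epsilon$. In asymptotic statements $\X=\Sigma^L$ for a fixed alphabet $\Sigma$, with $L=\lceil\beta\log M\rceil$ and $M\to\infty$. The capacity $C$ is the supremum of the rates $\log|\mathcal C|/(ML)$ attained by codes $\mathcal C$ with vanishing error probability.

We use three elementary facts.
\begin{itemize}
\item[(F1)] If $\zeta\ge0$ and $\E\zeta\le1$, then $\E\log^+\zeta\le\log(1+\E\zeta)\le1$. This applies to $\zeta=p'(Y)/p(Y)$ when $Y$ has law $p$ and $p'$ has total mass at most one.
\item[(F2)] The falling factorial satisfies $(m)_j\ge(m/e)^j$ for $j\le m$. Hence the law of $j$ draws without replacement is at most $e^j$ times the law of $j$ draws with replacement.
\item[(F3)] If $X$ has law $P$ on $\X$, then $\Pr(-\log P(X)>\ell+t)\le2^{-t}$. Hence $\E\log^2P(X)\le c\ell^2$.
\end{itemize}

\section{Storage capacity for interacting molecules}\label{sec:main}

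For $d\ge1$ and $y\in\Y^d$, define
\[
w(y\mid u)=\Pr\bigl(N\ge d,\ (Y_1,\dots,Y_d)=y\mid u\bigr).
\]
This function is symmetric in $y$ and has mass at most one on each $\Y^d$. Let $P$ be a distribution on $\X$ and let $T\subseteq[k]$. We write $w_P(y\mid u_T)$ for the average of $w(y\mid u)$ when the entries of $u$ outside $T$ are drawn independently from $P$. For $T=\emptyset$ we write $w_P(y)$. Put
\[
w_{P,u}(y)=\max_{T\subseteq[k]}n^{-|T|}\,w_P(y\mid u_T).
\]
For a symmetric function $v\ge0$ on nonempty tuples of reads, let
\[
\psi[v](\bY)=\max_{\pi}\sum_{B\in\pi}\log\bigl(n\,v(Y_B)\bigr),
\]
where $\pi$ ranges over the partitions of $[N]$. The value is zero when $N=0$. Finally, define
\begin{equation}\label{eq:F}
f_P(u,\bY)=\psi[w_{P,u}](\bY)-\psi[w_P](\bY),\qquad
F=\sup_P\ \E_{U\sim P^{\otimes k}}\,f_P(U,\bY).
\end{equation}
Informally, $\pi$ records which reads can be recognized as belonging together, and $T$ records which molecules can be identified from them. Since $w_P\le w_{P,u}\le w_P/\prod_jP(u_j)$, we have
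\begin{equation}\label{eq:crude}
0\le f_P(u,\bY)\le N\sum_{j=1}^k\log\frac1{P(u_j)} .
\end{equation}

\begin{theorem}\label{thm:main}
For every symmetric batch channel, every $M\ge k^2\ell^6$, and every $\epsilon\in(0,1)$,
\[
nF-\frac{c\,\sigma M}{\epsilon}\ \le\ \log A(\epsilon)\ \le\ nF+\frac{c\,\sigma M\log\ell}{1-\epsilon}.
\]
If the decoder may output a list of $\Lambda$ messages, the upper bound increases by $\log\Lambda$.
\end{theorem}

In particular, for any sequence of such channels with bounded $\sigma$, the capacity is $C=\liminf_{M}F/(kL)$. Tolerating a fixed error probability below one does not increase it.

If $N=1$, then $f_P=\max_T[\,i(U_T;Y)-|T|\log n\,]$ with $i(U_T;Y)=\log(w_P(Y\mid U_T)/w_P(Y))$. This gives \eqref{eq:intro}. If $k=1$ and each molecule is read once with probability $1-q$ and is otherwise lost, then
\[
F=(1-q)\sup_P\E\bigl(i(X;Y)-\log M\bigr)^+,
\]
whatever the channel from a molecule $X$ to its read $Y$. For a discrete memoryless channel of capacity $C_0$ this is $(1-q)(LC_0-\log M)^++O(\sqrt L)$. Indeed, the optimal i.i.d.\ input gives the lower bound. For the upper bound, replace the law of $Y$ by the optimal output law using (F1), and note that the resulting density has mean at most $LC_0$ and variance $O(L)$ given $X$. So $C=(1-q)(C_0-1/\beta)^+$ for all $\beta$.

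The proof of Theorem~\ref{thm:main} uses two lemmas in both directions. They are proved in the appendix. For a symmetric function $\rho\ge0$, let $\langle\rho\rangle=\max_\pi\sum_{B\in\pi}\log^+\rho(Y_B)$. Then $\psi[v](\bY)-\psi[v'](\bY)\le\langle v/v'\rangle$ and $\langle\rho\rho'\rangle\le\langle\rho\rangle+\langle\rho'\rangle$.

\begin{lemma}\label{lem:block}
Let $\bY$ be the output of one batch. Let $\rho\ge0$ be a random symmetric function, and suppose that the order of $\bY$ is uniform given $\rho$. If $K\ge1$ and $\E[\one_{N\ge d}\,\rho(Y_1,\dots,Y_d)]\le K$ for every $d\ge1$, then $\E\langle\rho\rangle\le\sigma(2+\log K)$.
\end{lemma}

The second lemma expresses the likelihood of the pooled output as a sum over the batches.

\begin{lemma}\label{lem:pool}
Let $P$ be a distribution on $\X$.
\begin{enumerate}
\item[(a)] There is a distribution $R_P$ on outputs such that, for any lists $\bY^{(i)}$ and any ordering $V$ of their reads,
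\[
\log\bigl(|V|!\,R_P(V)\bigr)\ge\sum_{i=1}^n\psi[w_P](\bY^{(i)})-3M .
\]
\item[(b)] Suppose that the codeword is fixed and has empirical distribution $P$, or that its molecules are i.i.d.\ with law $P$. Then
\[
\E\Bigl(\log\bigl(|V|!\Pr(V)\bigr)-\sum_{i=1}^n\psi[w_P](\bY^{(i)})\Bigr)^+\le c\,\sigma M .
\]
\end{enumerate}
\end{lemma}

\subsection{Achievability}

Let $X$ have i.i.d.\ molecules with law $P$, and let $\mu$ be its empirical distribution. We first show that, for one batch $(U,\bY)$,
\begin{equation}\label{eq:achbatch}
\E\bigl(\psi[w_{P,U}](\bY)-\psi[w_\mu](\bY)\bigr)^+\le c\,\sigma k .
\end{equation}

Fix $X$, the batch, and $T\subseteq[k]$. Let $i_j$ be the position of $U_j$ in $X$; these positions are distinct. We have $w_\mu(y)=\E\,w(y\mid X_{I_1},\dots,X_{I_k})$, where $I_1,\dots,I_k$ are independent and uniform on $[M]$. The number of injections $\iota:T\to[k]$ with $I_{\iota(j)}=i_j$ for all $j\in T$ is a product of multiplicities with sum at most $k$. It is therefore at most $2^k$. Inserting this number into the expectation and using symmetry gives
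\[
2^k\,w_\mu(y)\ge(k)_{|T|}\,M^{-|T|}\,w_\mu(y\mid U_T).
\]
By (F2) and $M\le2kn$, it follows that $n^{-|T|}w_\mu(y\mid U_T)\le(4e)^kw_\mu(y)$. Hence
\[
w_{P,U}\le(4e)^k\rho\,w_\mu,\qquad\text{where}\quad\rho(y)=\sum_T\frac{w_P(y\mid U_T)}{w_\mu(y\mid U_T)} .
\]
If $U$ had law $\mu^{\otimes k}$ given $X$, each term of $\rho$ would satisfy the hypothesis of Lemma~\ref{lem:block} with $K=1$. By (F2), $\rho$ satisfies it with $K=(2e)^k$. This proves \eqref{eq:achbatch}.

Write $S\succeq S'$ if $\E(S'-S)^+\le c\sigma M$. Then
\[
\log\frac{\Pr(V\mid X)}{\Pr(V)}
\succeq\log\frac{R_\mu(V)}{\Pr(V)}
\succeq\sum_i\bigl(\psi[w_\mu]-\psi[w_P]\bigr)(\bY^{(i)})
\succeq\sum_if_P(U^{(i)},\bY^{(i)})
\succeq n\,\E f_P .
\]
The first three steps use (F1), Lemma~\ref{lem:pool}, and \eqref{eq:achbatch}. In the last step the summands are i.i.d., their second moment is at most $c\sigma k^2\ell^2$ by \eqref{eq:crude} and (F3), and $\ell\le\sqrt n$.

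Shannon's bound~\cite{Sha57} gives, for any $K$ and $\gamma$, a code with $K$ words and error probability at most
\[
\Pr\Bigl(\log\frac{\Pr(V\mid X)}{\Pr(V)}\le\gamma\Bigr)+(K-1)2^{-\gamma}.
\]
Take $\gamma=n\E f_P-c\sigma M/\epsilon$ and $K=\lceil\epsilon2^{\gamma-1}\rceil$. The first term is at most $\epsilon/2$ by Markov's inequality, and so is the second. Optimizing over $P$ proves the lower bound.

\subsection{Motivation for the converse}

A general code need not resemble an i.i.d.\ sample. Its molecules may be close to each other, so that their order matters less. They may also be designed to work together when they meet in a batch. A single genie deals with both possibilities. It reveals at most $M/\ell$ randomly drawn molecules, which costs about one bit per stored molecule. Let $P$ be the conditional law of the next draw.

The conditional entropy of a draw can fall by at most $\ell$ bits in total. So, after a random number of revealed draws, a further $M/\ell^2$ draws say only $O(1)$ bits about the next one. This has two consequences. A batch looks like an i.i.d.\ sample from $P$. Moreover, the other molecules of the codeword explain the reads of that batch little better than fresh samples from $P$ would.

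\subsection{Converse}

The following lemma makes this precise. It does not use symmetry, and it is proved in the appendix.

\begin{lemma}\label{lem:genie}
Let $M\ge k^2\ell^6$, and let $X$ be any random codeword, with empirical distribution $\mu$. There are a random variable $D$ with at most $2^{M+1}$ values, generated from $X$ independently of the channel, and a distribution $P$ determined by $D$, such that
\[
\E\Bigl(\sum_{i=1}^n\bigl(\psi[w_\mu]-\psi[w_P]\bigr)(\bY^{(i)})-nF\Bigr)^+\le c\,\sigma M\log\ell .
\]
\end{lemma}

Let $X$ encode a uniformly chosen one of $K$ messages. Let $R$ be the uniform average of $R_P$ over the values of $D$, so that $R\ge2^{-M-1}R_P$. Apply Lemma~\ref{lem:pool}(b) given $X$, then Lemma~\ref{lem:pool}(a) and Lemma~\ref{lem:genie}. We obtain
\[
\E\Bigl(\log\frac{\Pr(V\mid X)}{R(V)}-nF\Bigr)^+\le c\,\sigma M\log\ell .
\]
Each output lies in the decoding sets of at most $\Lambda$ messages. Hence, for any $\gamma$,
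\[
1-\epsilon\le\Pr\Bigl(\log\frac{\Pr(V\mid X)}{R(V)}>\gamma\Bigr)+\frac{\Lambda2^\gamma}K .
\]
For $\gamma=nF+c\sigma M\log\ell/(1-\epsilon)$ the first term is at most $(1-\epsilon)/2$. Thus $K\le\Lambda2^{\gamma+1}/(1-\epsilon)$, which completes the proof of Theorem~\ref{thm:main}.

\section{The shuffling-sampling channel with correlated errors}\label{sec:corr}

We now consider dependence of unlimited range. As in~\cite{SH21}, $\X=\{0,1\}^L$, each molecule is lost independently with probability $q<1$, and the others are shuffled. The $j$th read is the $j$th shuffled molecule plus a noise string, modulo two. The decoder sees the reads in this order.

View the noise strings as the rows of an array, independent of everything else. Its $L$ columns correspond to sequencing cycles. We assume that they are independent copies of a stationary binary process $(Z_j)_{j\in\mathbb Z}$. No mixing or ergodicity is required. The channel of~\cite{SH21} is the case in which the $Z_j$ are i.i.d.

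\subsection{The capacity with correlated errors}

Let $\bar h$ be the entropy rate of $Z$, and let $\delta_k=H(Z_{[k]})/k-\bar h$, which decreases to zero. Give the integers independent uniform labels in $(0,1)$, and let $S_s$ be the set of those with label less than $s$. Define
\[
\xi(s)=H\bigl(Z_0\mid Z_{S_s\setminus\{0\}}\bigr),\qquad g(s)=\E\,\xi(s),
\]
where the entropy is computed with the set $S_s$ held fixed. The function $g$ is nonincreasing. Put
\[
h_+=\lim_{s\downarrow0}g(s),\qquad h_-=H(Z_0\mid Z_j,\ j\ne0).
\]
Finally, let $Y$ consist of $k$ consecutive reads with inputs $U\sim P^{\otimes k}$, and define
\[
F_k=\sup_P\E\max_{T\subseteq[k]}\bigl[i(U_T;Y)-|T|\log M\bigr],\qquad
\gamma_k=\liminf_{M\to\infty}\frac{F_k}{kL}.
\]

\begin{theorem}\label{thm:corr}
For every stationary binary process $Z$, every $q<1$, and every $\beta>0$, the following hold.
\begin{enumerate}
\item[(a)] For every $k$, $\gamma_k\le C/(1-q)\le\gamma_k+\delta_k$. Hence $C=(1-q)\lim_k\gamma_k$.
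\item[(b)] $\displaystyle C\ge(1-q)\int_0^1\bigl(1-g(s)-1/\beta\bigr)^+ds$.
\item[(c)] $C=(1-q)(1-\bar h-1/\beta)^+$ if $1-1/\beta\notin(h_-,h_+)$, and $C$ is strictly larger otherwise. Moreover, $C>0$ if and only if $1-1/\beta>h_-$.
\end{enumerate}
\end{theorem}

For a Markov chain with positive transition probabilities, $h_+=H(Z_0)$ and $h_-=H(Z_0\mid Z_{-1},Z_1)$. The interval is then nonempty unless the chain is i.i.d. For example, the symmetric chain that changes state with probability $0.1$ has $\bar h\approx0.469$ and $h_-\approx0.258$. Its capacity becomes positive at $\beta\approx1.35$, while $1-\bar h-1/\beta$ becomes positive only at $\beta\approx1.88$.

The bound in (b) comes from making a fraction of the molecules equal to the zero string. These \emph{pilots} reveal the noise wherever they land. They are identical, so nothing has to be paid for their order.

In the proof, $k$ is fixed while $M\to\infty$, and implied constants may depend on $k$, $q$, and $\beta$. We begin with the lower bound in (a). Let $f$ be the maximum in the definition of $F_k$, and choose $P$ with $\E f\ge F_k-1$. Draw all molecules of all codewords independently from $P$. Fix a small $\delta>0$. With probability $1-o(1)$ there are enough reads to form $n=\lfloor(1-q-\delta)M/k\rfloor$ consecutive batches $Y^{(1)},\dots,Y^{(n)}$.

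The decoder gives a candidate codeword the score
\[
\sum\ \prod_{i=1}^nM^{-|T_i|}\,\frac{w_P(Y^{(i)}\mid u^{(i)}_{T_i})}{w_P(Y^{(i)})}.
\]
The sum runs over all $T_1,\dots,T_n\subseteq[k]$ and all ways to fill the entries $u^{(i)}_{T_i}$ from distinct positions of the candidate. A wrong codeword is independent of the reads, so its expected score is at most $2^M$. The logarithm of the true codeword's score is at least $\sum_if(U^{(i)},Y^{(i)})$.

The terms of this sum are dependent, but each is nearly a function of its input alone. To see this, resample the $t$th noise column of one batch, changing the column $Y_t$ to $Y'_t$. Then $\log w_P(Y\mid U_T)$ changes by
\[
\log\Pr(Y'_t\mid Y_{-t},U_T)-\log\Pr(Y_t\mid Y_{-t},U_T),
\]
where $Y_{-t}$ denotes the other columns. The two terms have the same law. Their second moment is $O(1)$, as in (F3), because a column takes $2^k$ values. So the change in $f$ has second moment $O(1)$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} bounds the variance of a function of independent variables by half the sum of these mean squared changes. It gives $\E\operatorname{Var}(f\mid U)=O(L)$, and hence
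\[
\E\Bigl|\sum_i\bigl(f(U^{(i)},Y^{(i)})-\E[f\mid U^{(i)}]\bigr)\Bigr|=O(M\sqrt L).
\]
The variables $\E[f\mid U^{(i)}]$ are i.i.d., with second moment $O(L^2)$ by \eqref{eq:crude} and (F3). Thus the true score exceeds $2^{nF_k-\delta ML}$ with probability $1-o(1)$. By Markov's inequality, a code with $\lceil2^{nF_k-2\delta ML}\rceil$ words has vanishing error probability. Letting $\delta\to0$ gives $C\ge(1-q)\gamma_k$.

\subsection{Converse}

By Fano's inequality, it suffices to bound the mutual information between the codeword and the output. The number $M'$ of reads is independent of the codeword, and it equals $(1-q+o(1))M$ with probability $1-o(1)$. Its other values contribute $o(ML)$, so we condition on a typical value.

Let $X'$ be the list of the $M'$ surviving molecules before shuffling. The output depends on the codeword only through $X'$. Apply Lemma~\ref{lem:genie} to $X'$, with $n=\lfloor M'/k\rfloor$ and with $k$ consecutive reads regarded as one observation. The mutual information is at most
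\begin{align*}
&kL+H(D)+I(X';Y^{(1)},\dots,Y^{(n)}\mid D)\\
&\qquad\le O(M)+\E\log\frac{\Pr(Y^{(1)},\dots,Y^{(n)}\mid X')}{\prod_iw_\mu(Y^{(i)})}
+\sum_{i=1}^n\E\log\frac{w_\mu(Y^{(i)})}{w_P(Y^{(i)})}.
\end{align*}
The middle term is the divergence between the true channel and one that draws molecules with replacement and has independent noise in different batches. By data processing and (F2), it is at most
\[
M'\log e+L\bigl(nH(Z_{[k]})-H(Z_{[nk]})\bigr)\le O(M)+M'L\delta_k .
\]
Each term of the last sum involves a single batch, so the sum is the same as for independent batches. By Lemma~\ref{lem:genie} it is at most $nF_k+O(M\log L)$, since $\log n=\log M+O(1)$. Dividing by $ML$ proves (a).

\subsection{When the index formula holds}

We prove (b) and (c) by estimating $\gamma_k$. Put $a=1-1/\beta$. The following facts are proved in the appendix.

\begin{lemma}\label{lem:g}
Let $0\le s<1$ and $S=S_s\cap[k]$. As $k\to\infty$,
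\[
\frac1k\,\E H(Z_{[k]}\mid Z_S)\to\int_s^1g,\qquad
\frac1k\sum_{j=1}^k\E\bigl(H(Z_j\mid Z_{S\setminus\{j\}})-a\bigr)^+\to\E\bigl(\xi(s)-a\bigr)^+ .
\]
In particular $\bar h=\int_0^1g$. Also $g(s)\to h_-$ as $s\uparrow1$, and $\xi(s)\to h_+$ almost surely as $s\downarrow0$.
\end{lemma}

For a lower bound, fix $s\in(0,1)$. Let each molecule be the zero string with probability $s$, and otherwise be uniform. Let $S\subseteq[k]$ be the set of positions at which the first option was taken, and let $T=[k]\setminus S$. Then $w_P(Y\mid U_T)\ge s^kw(Y\mid U)$, so
\[
F_k\ge I(U;Y)-(1-s)k\log M-k\log(1/s).
\]
Moreover,
\[
I(U;Y)\ge H(Y\mid S)-LH(Z_{[k]})=L\bigl[(1-s)k-\E H(Z_{[k]}\mid Z_S)\bigr].
\]
Lemma~\ref{lem:g} gives $\lim_k\gamma_k\ge\int_s^1(a-g)$. Since $g$ is nonincreasing, optimizing over $s$ proves (b).

Now $\int_0^1(a-g)^+\ge(a-\bar h)^+$. The inequality is strict when $h_-<a<h_+$, because $a-g$ then takes both signs on sets of positive measure. The left side is positive whenever $a>h_-$. To prove (c), it remains to show that $\lim_k\gamma_k\le(a-\bar h)^+$ when $a\notin(h_-,h_+)$.

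Fix any $P$ and $T$, and let $T^c=[k]\setminus T$. The reads $Y_{T^c}$ are independent of $U_T$, so
\[
i(U_T;Y)=\log\frac{\Pr(Y_T\mid Y_{T^c},U_T)}{\Pr(Y_T\mid Y_{T^c})}.
\]
By (F1), this exceeds $\log\bigl(2^{|T|L}\Pr(Y_T\mid Y_{T^c},U)\bigr)$ by a quantity whose positive part has mean at most $2$. The last probability is that of the noise rows in $T$ given the noise rows in $T^c$. Its logarithm is a sum of $L$ i.i.d.\ terms with mean $-H(Z_T\mid Z_{T^c})$ and bounded variance. There are only $2^k$ sets $T$, so
\begin{equation}\label{eq:gammaup}
k\gamma_k\le\max_{T\subseteq[k]}\bigl[\,|T|a-H(Z_T\mid Z_{T^c})\bigr].
\end{equation}

Suppose that $a\le h_-$. The chain rule gives $H(Z_T\mid Z_{T^c})\ge|T|h_-$, so $\gamma_k=0$.

Suppose that $a\ge h_+$. For any $S\subseteq[k]$ we have $H(Z_{T^c})\le|S|+\sum_{j\in T^c}H(Z_j\mid Z_{S\setminus\{j\}})$. Substituting into \eqref{eq:gammaup} yields
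\[
k\gamma_k\le ka-H(Z_{[k]})+|S|+\sum_{j=1}^k\bigl(H(Z_j\mid Z_{S\setminus\{j\}})-a\bigr)^+ .
\]
Average over $S=S_s\cap[k]$. By Lemma~\ref{lem:g}, $\lim_k\gamma_k\le a-\bar h+s+\E(\xi(s)-a)^+$, and the last two terms vanish as $s\downarrow0$. This completes the proof of Theorem~\ref{thm:corr}.

\section{Discussion}

\subsection{Crosstalk between neighboring reads}

Theorem~\ref{thm:main} applies when there are no physical batches. Place the shuffled molecules on a cycle of $M$ sites, and give the sites i.i.d.\ random seeds. Let the output at each site be a common function of the molecules and seeds within distance $r$. The function is arbitrary and may depend on $M$, but it takes only $2^{O(L)}$ values.

\begin{corollary}\label{cor:cross}
Let $1\le r\le M^{1/2-\delta}$ for some $\delta>0$, and let $k=rL$. Consider the batch channel that places $k$ molecules in random order on consecutive sites and returns the $k-2r$ interior outputs as one observation. Let $F$ be its value in \eqref{eq:F}. Then the channel on the cycle has $\log A(\epsilon)=nF+O(M\log L)$ for every fixed $\epsilon\in(0,1)$.
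\end{corollary}

\begin{proof}
Cut $n$ disjoint intervals of length $k$ from the cycle. Their interior outputs form the channel of Section~\ref{sec:model}; the final shuffle changes nothing, since the batches are exchangeable. This gives the lower bound. There are at most $2rn+k$ other outputs, and together they take $2^{O(M)}$ values. Trying all these values turns a decoder for the cycle into a list decoder for the batches with $\log\Lambda=O(M)$.
\end{proof}

\subsection{A closed-form example}

Let the molecules be binary, with no losses. Suppose that reads $2j-1$ and $2j$ suffer the same uniformly random error pattern, independently for each $j$. Without shuffling the capacity is $1/2$, so the index formula would predict $(1/2-1/\beta)^+$.

\begin{proposition}
The capacity of this channel is $\frac12(1-1/\beta)^2$ for $\beta\ge2$, and $\frac14(1-1/\beta)^+$ for $\beta\le2$.
\end{proposition}

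\begin{proof}
The sum of the two reads is sufficient, so we take $k=2$ and $Y=U_1\oplus U_2$. Put $b=\log n$, $h_j=-\log P(U_j)$, and $h=-\log w_P(Y)$. Then
\[
f_P=\max\{0,\ h-h_1-b,\ h-h_2-b,\ h-2b\}.
\]
We have $h\le h_1+h_2$, and $\E(h-L)^+\le1$ by (F1). Let $\alpha=\Pr(h_1>b)$. If neither $h_j$ exceeds $b$, then $f_P=0$. If exactly one does, then $f_P\le(h-b)^+$. If both do, then $f_P=(h-2b)^+$. Therefore
\[
\E f_P\le2\alpha(1-\alpha)(L-b)^++\alpha^2(L-2b)^++1 .
\]
For fixed $\alpha<1$, this is attained up to $O(1)$ by molecules that are uniform with probability $\alpha$ and zero otherwise. Indeed, then $h\ge L$ whenever $Y\ne0$, and $h_j=O(1)$ whenever $U_j=0$. By Theorem~\ref{thm:main},
\[
C=\max_{0\le\alpha\le1}\Bigl[\alpha(1-\alpha)(1-1/\beta)^++\tfrac12\alpha^2(1-2/\beta)^+\Bigr].
\]
The maximum is attained at $\alpha=\max\{1-1/\beta,\,1/2\}$.
\end{proof}

\subsection{Larger batches and smaller error terms}

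One might hope that Theorem~\ref{thm:main} holds for all batch sizes, or with an error of $O(1)$ bits per molecule. Both statements are false, as we prove in the appendix.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Let $\beta>1$, and let $M$ and $k\le M$ be powers of two with $k/\sqrt M\to\infty$. There are symmetric batch channels on $\{0,1\}^L$ with $N=1$ for which $nF=o(ML)$, although the rate $1-1/\beta$ is achieved with no errors.
\item[(b)] There are channels with $k=N=1$ and $\ell=2\log M$ for which $F\le1$, although $\log A(\epsilon)\ge M(\frac12\log\ell-O(1))$ for every fixed $\epsilon\in(0,1)$.
\end{enumerate}
\end{proposition}

\subsection{Outlook}

Theorem~\ref{thm:main} reduces the coding problem for the pool to the choice of a distribution for one molecule. It does not carry out that optimization, which includes finding the capacity of the deletion channel as a special case. Likewise, we have no single-letter expression inside the interval of Theorem~\ref{thm:corr}.

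Our model allows many reads per molecule, but each molecule takes part in only one batch. If copies of a molecule are spread over several batches, the interactions form a sparse random hypergraph. Whether i.i.d.\ molecules are still optimal in that setting remains open.

\begin{thebibliography}{99}
\bibitem{SH21} I. Shomorony and R. Heckel, ``DNA-based storage: Models and fundamental limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021. arXiv:2001.06311.
\bibitem{LR26} J. Liu and N. Raviv, ``The capacity of the noisy torn paper channel and the noisy shuffling channel,'' arXiv:2610.19300, 2026.
\bibitem{Wang17} B. Wang, L. Wan, A. Wang, and L. M. Li, ``An adaptive decorrelation method removes Illumina DNA base-calling errors caused by crosstalk between adjacent clusters,'' \emph{Sci. Rep.}, vol.~7, 2017.
\bibitem{Lenz23} A. Lenz, P. H. Siegel, A. Wachter-Zeh, and E. Yaakobi, ``The noisy drawing channel: Reliable data storage in DNA sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
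\bibitem{WM22} N. Weinberger and N. Merhav, ``The DNA storage channel: Capacity and error probability bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{Goyal26} K. Goyal, S. Pearson, J. Ribeiro, and S. Kas Hanna, ``The synthesis--sequencing channel for DNA-based data storage,'' arXiv:2606.07216, 2026.
\bibitem{SH22} I. Shomorony and R. Heckel, ``Information-theoretic foundations of DNA data storage,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~19, 2022.
\bibitem{Ahl82} R. Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~7, 1982.
\bibitem{Mon08} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.
\bibitem{GK21} L. Gavalakis and I. Kontoyiannis, ``An information-theoretic proof of a finite de Finetti theorem,'' \emph{Electron. Commun. Probab.}, vol.~26, 2021.
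\bibitem{Sha57} C. E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inform. Control}, vol.~1, 1957.
\bibitem{VH94} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{DV03} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, vol.~I, 2nd ed. Springer, 2003.
\bibitem{BEK15} B. Bandemer, A. El Gamal, and Y.-H. Kim, ``Optimal achievable rates for interference networks with random codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{VW08} S. Verd\'u and T. Weissman, ``The information lost in erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Kie75} J. C. Kieffer, ``A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space,'' \emph{Ann. Probab.}, vol.~3, 1975.
\bibitem{BLM13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
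\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:block}}

Since $\log^+t\le t$, every nonempty $B\subseteq[N]$ satisfies
\[
\log^+\rho(Y_B)\le\log K+|B|\log N+\frac{\rho(Y_B)}{KN^{|B|}} .
\]
Summing over the blocks of a partition gives
\[
\langle\rho\rangle\le N\log K+N\log N+\sum_{\emptyset\ne B\subseteq[N]}\frac{\rho(Y_B)}{KN^{|B|}} .
\]
The order of $\bY$ is uniform and $\binom Nd N^{-d}\le1/d!$, so the last sum has mean at most $\sum_{d\ge1}1/d!<2$. Both $\E N$ and $\E[N\log N]$ are at most $\sigma-1$. The lemma follows.

\section{Proof of Lemma~\ref{lem:pool}}

Let $r=nw_P$. For a list $v$ of reads, put $\Phi(v)=\sum_\pi\prod_{B\in\pi}r(v_B)$, where $\pi$ ranges over the partitions of its positions. The empty list has $\Phi=1$. Let
\[
\|r\|=\sum_{d\ge1}\frac1{d!}\sum_{y\in\Y^d}r(y)\le(e-1)M .
\]

\paragraph{Part (a).}
There are $t!/(j!\,d_1!\cdots d_j!)$ partitions of $[t]$ into $j$ blocks, summed over all positive $d_1,\dots,d_j$ with sum $t$. Hence
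\[
\sum_v\frac{\Phi(v)}{|v|!}=\sum_{j\ge0}\frac{\|r\|^j}{j!}=e^{\|r\|},
\]
and $R_P(v)=e^{-\|r\|}\Phi(v)/|v|!$ is a distribution. The maximizing partitions of the lists $\bY^{(i)}$ together form one partition of $V$. So $\log\Phi(V)\ge\sum_i\psi[w_P](\bY^{(i)})$. Since $(e-1)\log e<3$, this proves (a).

\paragraph{Part (b).}
By (F2), under either hypothesis the inputs of any $j$ batches have joint law at most $e^{kj}P^{\otimes kj}$.

Let $\tau$ be the partition of the positions of $V$ by batch of origin. At most $n^{|\pi|}$ assignments of positions to batches induce a given partition $\pi$. Each is realized by $\prod_{B\in\pi}|B|!$ of the shuffles. Therefore
\[
|v|!\,\Pr(V=v,\tau=\pi)\le e^M\prod_{B\in\pi}|B|!\,r(v_B).
\]
Put $\theta=r/\Phi$, with $0/0=0$, and $\Gamma(v)=\sum_\pi\prod_{B\in\pi}\theta(v_B)$. The last display shows that
\[
\zeta=\frac{|V|!\,\Pr(V)}{e^M\,\Gamma(V)\prod_iN_i!\,\Phi(\bY^{(i)})}
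\]
satisfies $\E[\zeta\mid V]\le1$.

It remains to bound $\Gamma(V)$. Give each read of batch $i$ the weight $1/(e^kN_i)$. For a set $B$ of positions, let $\kappa(B)$ be the product of its weights. Define $\Theta=\sum_{B\ne\emptyset}\kappa(B)\theta(V_B)$. The product of $\kappa$ over the blocks is the same for every partition, so
\[
\Gamma(V)\prod_i(e^kN_i)^{-N_i}=\sum_\pi\prod_{B\in\pi}\kappa(B)\theta(V_B)
\le\prod_{B\ne\emptyset}\bigl(1+\kappa(B)\theta(V_B)\bigr)\le e^\Theta .
\]

To bound $\E\Theta$, fix $y\in\Y^d$ and a map $[d]\to[n]$ with nonempty fibers $B_1,\dots,B_j$. Consider the $d$-tuples of distinct reads that have these origins and the values $y$. Given the inputs, the batches are independent, and $(N_i)_t\le N_i^t$. So the expected total weight of these tuples is at most
\[
e^{-kd}e^{kj}\prod_{l=1}^jw_P(y_{B_l})\le\prod_{l=1}^jw_P(y_{B_l}).
\]
Summing over the maps gives at most $\Phi(y)$. Consequently
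\[
\E\Theta\le\sum_{d\ge1}\frac1{d!}\sum_{y\in\Y^d}\theta(y)\Phi(y)=\|r\|\le2M .
\]

Finally, $N_i!$ and the number of partitions of $[N_i]$ are both at most $N_i^{N_i}$. We conclude that
\[
\log\bigl(|V|!\Pr(V)\bigr)-\sum_i\psi[w_P](\bY^{(i)})
\le\log^+\zeta+(M+\Theta)\log e+\sum_iN_i(k\log e+3\log N_i).
\]
The right side is nonnegative and has mean at most $c\sigma M$.

\section{Proof of Lemma~\ref{lem:genie}}

Given $X$, let $D_1,D_2,\dots$ be i.i.d.\ with law $\mu$. This sequence is exchangeable, so the numbers $H_t=H(D_{t+1}\mid D_1,\dots,D_t)$ are nonincreasing and lie in $[0,\ell]$. Choose $t$ independently and uniformly from $\{0,\dots,\lceil M/\ell\rceil-1\}$. Telescoping gives
\begin{equation}\label{eq:pin}
\E(H_t-H_{t+j})\le j\ell^2/M\qquad\text{for all }j\ge0 .
\end{equation}
Let $D=(D_1,\dots,D_t)$. It takes at most $\sum_{t<M/\ell}2^{\ell t}\le2^{M+1}$ values. Let $P$ be the conditional law of $D_{t+1}$ given $D$. Every molecule in a batch also has conditional law $P$ given $D$.

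By the definition of $f_P$, the lemma follows from two bounds:
\begin{align*}
\text{(B1)}\quad&\E\bigl(\psi[w_\mu](\bY)-\psi[w_{P,U}](\bY)\bigr)^+\le c\,\sigma k\log\ell\quad\text{for each batch }(U,\bY),\\
\text{(B2)}\quad&\E\Bigl(\sum_if_P(U^{(i)},\bY^{(i)})-nF\Bigr)^+\le c\,\sigma M .
\end{align*}

\subsection{Proof of (B1)}

Since $k^2\le M$, we have $(M)_k\ge M^k/2$. The quantity in (B1) is nonnegative, so at the cost of a factor $2$ we may assume that the batch is drawn with replacement. Put $m=\lceil M/\ell^2\rceil$, and take
\[
S=(D_{t+1},\dots,D_{t+m}),\qquad U=(D_{t+m+1},\dots,D_{t+m+k}).
\]
Let $\nu$ be the empirical distribution of these $m+k$ molecules. It suffices to bound the means of $\langle w_\mu/w_\nu\rangle$ and $\langle w_\nu/w_{P,U}\rangle$.

Given $X$ and $\nu$, the batch $U$ is a sample without replacement from the $m+k$ molecules. By (F2) its law is at most $e^k\nu^{\otimes k}$. Lemma~\ref{lem:block} with $K=e^k$ gives $\E\langle w_\mu/w_\nu\rangle\le c\sigma k$.

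The function $w_\nu$ is an average over $k$ independent uniform choices among the $m+k$ entries of $(S,U)$. Let $\omega_T$ be the probability that the entries of $U$ that get chosen are exactly those indexed by $T$. A union bound gives
\[
\omega_T\le(k/m)^{|T|}\le\ell^{2k}n^{-|T|}.
\]
Write $w_\nu=\sum_T\omega_Tv_T$, where $v_T$ is the average conditioned on this event. The function $v_T$ has mass at most one on each $\Y^d$, and it depends only on $S$ and $U_T$. Define
\[
G=\frac{\Pr(U\mid D,S)}{P^{\otimes k}(U)},\qquad
\rho(y)=\frac1G\sum_T\frac{v_T(y)}{w_P(y\mid U_T)} .
\]
Then $w_\nu\le\ell^{2k}G\rho\,w_{P,U}$, and so
\begin{equation}\label{eq:B1}
\langle w_\nu/w_{P,U}\rangle\le2Nk\log\ell+N\log^+G+\langle\rho\rangle .
\end{equation}

The factor $1/G$ replaces the conditional law of $U$ by $P^{\otimes k}$. Thus
\[
\E\bigl[\one_{N\ge d}\,\rho(Y_1,\dots,Y_d)\mid D,S\bigr]
\le\sum_T\sum_{y\in\Y^d}\sum_uP^{\otimes k}(u)\,w(y\mid u)\,\frac{v_T(y)}{w_P(y\mid u_T)}\le2^k,
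\]
where terms with $w(y\mid u)=0$ are omitted. The last inequality follows by summing first over the entries of $u$ outside $T$. Lemma~\ref{lem:block} gives $\E\langle\rho\rangle\le c\sigma k$.

By \eqref{eq:pin},
\[
\E\log G=\sum_{j=0}^{k-1}\E(H_t-H_{t+m+j})\le k(m+k)\ell^2/M\le3k .
\]
Since $\E[1/G]\le1$, (F1) gives $\E\log^+G\le3k+1$. The conditional mean of $N$ given $(D,S,U)$ is at most $\sigma$. So the right side of \eqref{eq:B1} has mean at most $c\sigma k\log\ell$, which proves (B1).

\subsection{Proof of (B2)}

Let $\bar f=\min\{f_P,Nk\ell\}$. By \eqref{eq:crude},
\[
f_P-\bar f\le N\sum_{j=1}^k\log^+\frac{2^{-\ell}}{P(U_j)} .
\]
Each $U_j$ has law $P$ given $D$, so the right side has mean at most $\sigma k$ by (F1). We may therefore replace $f_P$ by $\bar f$.

Let $\phi(u)=\E[\bar f\mid U=u,D]$, which lies in $[0,\sigma k\ell]$. Given $D$ and all batch inputs, the $n$ values of $\bar f$ are independent, each with variance at most $\sigma k^2\ell^2$. Replacing them by $\phi(U^{(i)})$ changes their sum by at most $\sqrt{n\sigma}\,k\ell\le\sigma M$ in mean absolute value.

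Let $\bar\phi$ be the mean of $\phi$ under $P^{\otimes k}$. Then $\bar\phi\le F$. By \eqref{eq:pin}, the conditional law of $(D_{t+1},\dots,D_{t+2k})$ given $D$ has expected divergence from $P^{\otimes2k}$ equal to
\[
\sum_{j=0}^{2k-1}\E(H_t-H_{t+j})\le2k^2\ell^2/M\le2\ell^{-4}.
\]
By Pinsker's inequality, the expected total variation distance is at most $\ell^{-2}$. Drawing the $2k$ molecules without replacement adds at most $2k^2/M\le\ell^{-2}$. So the conditional law of any two distinct batches is at expected distance at most $2\ell^{-2}$ from $P^{\otimes2k}$. Expanding the square and using $n\ge\ell^2$, we find
\[
\E\Bigl(\sum_i\bigl(\phi(U^{(i)})-\bar\phi\bigr)\Bigr)^2\le(\sigma k\ell)^2\bigl(n+4n^2\ell^{-2}\bigr)\le5\sigma^2M^2 .
\]
This proves (B2).

\section{Proof of Lemma~\ref{lem:g}}

Let $\xi_r(s)$ be defined like $\xi(s)$, with the conditioning restricted to $[-r,r]$. By martingale convergence, $\xi_r(s)\downarrow\xi(s)$ as $r\to\infty$. If $r<j\le k-r$, then $H(Z_j\mid Z_{(S_s\cap[k])\setminus\{j\}})$ lies between the translates to $j$ of $\xi(s)$ and $\xi_r(s)$. Let $k\to\infty$ and then $r\to\infty$. For every continuous nondecreasing function $\chi$, we get
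\[
\frac1k\sum_{j=1}^k\E\,\chi\bigl(H(Z_j\mid Z_{(S_s\cap[k])\setminus\{j\}})\bigr)\to\E\,\chi(\xi(s)).
\]
This contains the second limit. For the first, apply the chain rule in the order of increasing labels:
\[
\E H(Z_{[k]}\mid Z_{S_s\cap[k]})=\int_s^1\sum_{j=1}^k\E H(Z_j\mid Z_{(S_t\cap[k])\setminus\{j\}})\,dt .
\]
Dividing by $k$ and using bounded convergence gives the claim.

Next, $h_-\le g(s)\le\E\xi_r(s)$. As $s\uparrow1$, the right side tends to $H(Z_0\mid Z_j,\ 0<|j|\le r)$, which tends to $h_-$ as $r\to\infty$.

Finally, $\xi(s)$ increases to a limit as $s\downarrow0$. Changing finitely many labels does not affect this limit. By Kolmogorov's zero--one law it is almost surely constant, and so it equals its mean $h_+$.

\section{Proof of Proposition~\ref{prop:sharp}}

\paragraph{Part (a).}
Let the batch channel output the set of its molecules if their prefixes of length $\log M$ are all distinct, and an erasure symbol otherwise. A codeword that uses every prefix once is never erased. This gives the rate $1-1/\beta$ with no errors.

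For i.i.d.\ molecules, the probability $\eta$ of distinct prefixes is largest when the prefixes are uniform, by Maclaurin's inequality. So $\eta\le e^{-k(k-1)/(2M)}\to0$. On an erasure, $f_P\le-\log(1-\eta)$. Otherwise we use \eqref{eq:crude}, (F3), and the Cauchy--Schwarz inequality. This gives $\E f_P\le1+c\sqrt\eta\,kL$ for every $P$, and hence $nF=o(ML)$.

\paragraph{Part (b).}
Let $M$ be prime, and let $\X$ be the set of the $M^2$ nonvertical lines in $\mathbb F_M^2$. The read of a line is a uniformly random point on it. Then $f_P=\log^+(M^{-2}/w_P(Y))$, and $F\le1$ by (F1).

Let $r=\lfloor\sqrt{\log M}\rfloor$, so that $r!\le M$. Form each codeword from $\lfloor M/r\rfloor$ independent uniform lines, each repeated $r$ times, and fill the remaining places with the first line. Call a line \emph{rich} if at least $r$ reads lie on it. Every stored line is rich.

An independent uniform line is among the stored lines with probability at most $1/M$. If it is not, each read lies on it independently with probability at most $1/M$, so it is rich with probability at most $\binom MrM^{-r}\le1/r!$. Thus the expected fraction of rich lines is at most $2/r!$. With probability at least $1-\epsilon/2$, this fraction is at most $4/(\epsilon\,r!)$.

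The decoder looks for the unique codeword all of whose lines are rich. By the union bound, some code with $\lceil\frac\epsilon2(\epsilon\,r!/4)^{\lfloor M/r\rfloor}\rceil$ words has error probability at most $\epsilon$. The logarithm of this number is $M(\log r-O(1))=M(\frac12\log\ell-O(1))$.

\end{document}
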